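\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\rest}{\restriction}
\newcommand{\cp}{\mathrm{crit}}
\newcommand{\rge}{\mathrm{rge}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\LEC}{\mathsf{LEC}}
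\newcommand{\HPC}{\mathsf{HPC}}
\newcommand{\NLE}{\mathsf{NLE}}
\newcommand{\DLIH}{\mathsf{DLIH}}
\newcommand{\BDL}{\mathsf{BDL}}
\newcommand{\AD}{\mathsf{AD}}

\begin{document}

\title{Generic generators and superstrong cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Sargsyan's theorem that, below superstrong
cardinals, $\mathsf{Direct\ Limit\ Independence}$ and
$\mathsf{Bounded\ Direct\ Limits}$ imply $\LEC$, and hence
$\mathsf{Hod\ Pair\ Capturing}$. The main step bounds the powerset operation
of a backgrounded construction by pulling sets back along a single direct
limit embedding. The proof does not need the original hypothesis that there
are backgrounds with a Woodin limit of Woodin cardinals.
\end{abstract}

\maketitle

Descriptive inner model theory aims to account for the sets of reals in a
model of determinacy by means of iteration strategies. Under $\AD^+$, the
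principle $\LEC$ asserts that each Suslin, co-Suslin set is projective in the
strategy of a pure extender pair, and $\mathsf{Hod\ Pair\ Capturing}$ ($\HPC$)
asserts the same for hod pairs. Steel \cite{SteelCom} showed that the first
implies the second, and that the second leads to a fine structural analysis of
$\mathrm{HOD}$. He conjectured that both follow from the smallness hypothesis
$\NLE$.\\

\textbf{The approach through generic generators}\\

Let $\Delta$ consist of the sets of reals that are projective in the strategy
of some pure extender pair. Sargsyan \cite{GG} studies a failure of $\LEC$
through \emph{generic generators} for $\Delta$. These are pairs of height
$\omega_1$, living in an extension by $\Coll(\omega_1,\bR)$, whose countable
initial segments account for all of $\Delta$. The principle $\DLIH$ says that
their direct limits are lined up, and $\BDL$ says that these limits are bounded
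below $\Theta$.

The main result of that paper, \cite[Theorem 6.3]{GG}, is that $\DLIH(\Delta)$
and $\BDL(\Delta)$ cannot both hold under
$\AD_\bR+\NLE+V=L(\wp(\bR))+\neg\LEC$, provided that every set of reals is
captured by an iterable background with a Woodin limit of Woodin cardinals.\\

\textbf{The goal of the paper}\\

We prove the following form of this result. It assumes neither
$V=L(\wp(\bR))$ nor the existence of such backgrounds.

\begin{theorem}\label{main}
Assume $\AD^++\AD_\bR+\neg\LEC$, and let $g\subseteq\Coll(\omega_1,\bR)$ be
$V$-generic. If $\DLIH(\Delta)$ and $\BDL(\Delta)$ hold in $V[g]$, then there
is a countable $\omega_1+1$-iterable mouse with a superstrong cardinal.
\end{theorem}

\begin{remark}\label{nle}
In \cite{GG}, $\NLE$ is worded as the nonexistence of a mouse with a long
extender, but it is introduced and used as the hypothesis that one is below
superstrong cardinals. The proof of Theorem 6.3 there ends by finding a
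superstrong cardinal in a mouse and counting this as the contradiction. With
$\NLE$ understood in that way, Theorem \ref{main} contains
\cite[Theorem 6.3]{GG}. Neither proof constructs a premouse with a long
extender on its sequence.
\end{remark}

The overall plan is Sargsyan's. We take the construction $\cK$ of a background,
stretch $\cK|\kappa$ to a generic generator $\cP$, deduce that
$\wp(\kappa)\cap\cK$ is small, and extract a superstrong extender. The
simplification is in the third step. The proof in \cite{GG} sets up a system of
embeddings between countable copies of $L(A,\bR)$, and compares two of these
copies inside an ultrapower of the background. It then recovers the powerset of
a direct limit from fine structural hulls, and transfers the resulting
definition to $C_\Gamma$ and finally to $\cK$.

We use none of this, because an upper bound on $\wp(\kappa)\cap\cK$ is enough.
If $\pi$ is the direct limit embedding of $\cP$ and $X\in\wp(\kappa)\cap\cK$,
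then
\[
X=\{\xi<\kappa:\pi(\xi)\in\pi(X)\}.
\]
By $\DLIH$, the set $\pi(X)$ lies in a fixed model $L[Z]$. By $\BDL$, the map
$\pi\rest\kappa$ can be computed by matching ranks in two prewellorderings.
This is Theorem \ref{powerset}. One Skolem hull lemma (Lemma \ref{hulls}) then
gives the superstrong extender, and it also replaces the Woodin limit of Woodin
cardinals.

Our imports are standard results on backgrounds and their constructions, stated
as Theorems \ref{woodin}--\ref{universality}. The deepest of them is
universality, which we take as known, as \cite{GG} does. Lemmas \ref{local} and
\ref{extension} supply routine verifications that \cite{GG} omits.\\

\textbf{Attributions.} Generic generators, the two principles, and the method of
stretching a background by extenders with critical point $\kappa$ come from
\cite{GG}. That paper credits Steel and Woodin with the idea of proving
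capturing by computing powersets in a backgrounded construction. The passage
from small powersets to superstrong extenders follows \cite{JSSS} and
\cite{ESC}. Lemma \ref{hulls} is a version of the familiar condensation
argument for Suslin representations (compare \cite[Lemma 2.19]{HMMSC}). Lemma
\ref{absorb} adapts an idea of Hjorth \cite{Hjorth}, and Lemma \ref{extension}
is close to \cite{ADRUB}.

\section{Generic generators}

We follow the terminology of \cite{SteelCom}. Thus premice are Jensen indexed,
and pairs are countable unless we say otherwise. We work in $\AD^++\AD_\bR$.
Every set of reals is then Suslin, every relation on $\bR$ can be uniformized,
and $\wp_{\omega_1}(\bR)$ carries a normal fine measure (see \cite{Larson},
\cite{Solovay}). As $\omega_1$ is inaccessible in every inner model of
$\mathsf{ZFC}$, generics over such models for countable posets exist in $V$.
The generic $g$ adds no reals, and we regard it as a map of $\omega_1$ onto
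$\bR$.

\begin{definition}[{\cite[Definition 2.1]{GG}}]\label{gg}
In $V[g]$, a pure extender pair $(\cP,\Psi)$ is a \textbf{generic generator}
for $\Delta$ if
\begin{enumerate}
\item $\cP$ has height $\omega_1$ and its inaccessible cardinals include a club,
\item $\Psi$ is an $\omega_2$-strategy that acts on $L[\cP]$,
\item for $\beta<\omega_1$, $\Psi_{\cP|\beta}\rest HC$ belongs to $V$, its code
is in $\Delta$, and $\Psi_{\cP|\beta}$ is its unique extension, and
\item each set in $\Delta$ is projective in some $\Psi_{\cP|\beta}\rest HC$.
\end{enumerate}
\end{definition}

The nondropping iterates of a pair form a directed system, whose maps and tail
strategies depend only on the models (\cite{SteelCom}, \cite{SS}). We write
$\cM_\infty(\cP,\Psi)$ for the limit of the iterates of $\cP$ by countable
trees.

\begin{definition}[{\cite[Definitions 5.1 and 6.1]{GG}}]
$\DLIH(\Delta)$ says that the models $\cM_\infty(\cP,\Psi)$, for $(\cP,\Psi)$ a
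generic generator for $\Delta$, are linearly ordered by $\trianglelefteq$.
$\BDL(\Delta)$ says that their heights are bounded below $\Theta^V$.
\end{definition}

\emph{From now on we assume the hypotheses of Theorem \ref{main} and, towards a
contradiction, that no countable $\omega_1+1$-iterable mouse has a superstrong
cardinal.}

Fix a set of reals $B\notin\Delta$, and let $B_z$ be its preimage under the
continuous function coded by $z$. By Wadge's lemma, every set in $\Delta$ is
some $B_z$.

\begin{lemma}\label{Z}
In $V$ there are an ordinal $\gamma$, a surjection $\varphi:\bR\to\gamma$ and a
set of ordinals $Z$ such that
\begin{enumerate}
\item $\gamma$ exceeds the Wadge rank of $B$ and the length of each
prewellordering of the form $B_z$,
\item for each generic generator $(\cP,\Psi)$, $\cM_\infty(\cP,\Psi)$ has height
at most $\gamma$ and is contained in $L[Z]$, and
\item $\varphi$ has a definition from $Z$ that is absolute to inner models
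containing $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_0<\Theta$ be large enough for clause 1 and for $\BDL$. By the
Kunen--Martin theorem, some set is not $\gamma_0$-Suslin. Write it as $p[U]$
for a tree $U$ on some $\omega\times\gamma$, and for $x\in p[U]$ let $\ell_x$
be the leftmost branch of $U_x$. After deleting unused ordinals and
renumbering, every ordinal below $\gamma$ has the form $\ell_x(n)$. The
projection is unchanged, so $\gamma>\gamma_0$. Put
$\varphi(n^\frown x)=\ell_x(n)$ if $x\in p[U]$, and $\varphi(n^\frown x)=0$
otherwise.

By $\DLIH$, the union of the models $\cM_\infty(\cP,\Psi)$ is a single
premouse. It is coded by a set of ordinals definable in $V[g]$ from $\Delta$,
so by homogeneity it belongs to $V$. Let $Z$ code it together with $U$.
\end{proof}

By uniformization, fix $u:\bR\to\bR$ such that $u(x)$ enumerates the reals of
$L[Z,x]$. Let $A$ be a set of reals coding $B$, the graph of $u$, the relation
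$\varphi(x)\le\varphi(y)$, and the following two relations.
\begin{enumerate}[(a)]
\item $B_z$ codes a pure extender pair and has Wadge rank $\varphi(x)$.
\item $B_z$ is a prewellordering in which $y$ has rank $\varphi(x)$.
\end{enumerate}

\section{Backgrounds}

\subsection{Results from the literature}

Given $(M,\delta,w,\cF)$ as in the next theorem, we write $V_\eta$ for
$V_\eta^M$ and put
\[
a_\eta=(V_\eta,\in,w\cap V_\eta,\cF\cap V_\eta).
\]

\begin{theorem}[Woodin; see {\cite[Section 7.2]{SteelCom}}]\label{woodin}
There are a structure $\fA=(HC,\in,A^*)$ over which $A$ is definable, a tree
$T$ projecting to the graph of $u$, and a tuple $(M,\delta,w,\cF,\Sigma)$ such
that the following hold of this tuple and of each of its iterates by a
countable stack.
\begin{enumerate}[{\rm(B1)}]
\item $M$ is an inner model of $\mathsf{ZFC}$, $V_\delta$ is countable, and
$(w,\cF)\in M$ is a coherent pair consisting of a wellordering of $V_\delta$
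and a set of nice extenders in $V_\delta$. Moreover, $\Sigma$ is an
$(\omega_1,\omega_1)$-strategy for $\cF$-trees on $M$, and it always chooses
the unique cofinal wellfounded branch.
\item $M$ has a tree which, like all its images under iterations by $\Sigma$,
projects to the theory of $\fA$ with real parameters. So if $h$ is set generic
over $M$, then $HC^{M[h]}\prec\fA$, and $M[h]$ defines this substructure from
that tree.
\item For $\beta<\delta$, the action of $\Sigma$ on stacks based on $V_\beta$
is defined over $\fA$ from $a_{\beta+\omega}$, by a formula that is the same
for all iterates.
\item The model $W=L(T,a_\delta)$ has $V_\delta^W=V_\delta$, and in $W$ the
extenders in $\cF$ witness that $\delta$ is Woodin.
\end{enumerate}
\end{theorem}

We call this tuple and its countable iterates \textbf{backgrounds}.\footnote{They
are the coarse $\Gamma$-Woodin pairs of \cite{SteelCom}, for
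$\Gamma=\Sigma^2_1(A)$. The set $A^*$ is universal for a larger good pointclass
$\Gamma_1$. Clause (B3) holds because $\Sigma$ picks the unique branch whose
model includes $C_{\Gamma_1}$ of the common part. Clause (B4) restates that
$\delta$ is $\Gamma$-Woodin.}

\begin{theorem}[Steel, {\cite[Chapters 3, 4 and 7]{SteelCom}}]\label{steel}
The maximal pure extender construction $\bC$ of $a_\delta$ converges to a
premouse $\cK$ of height $\delta$. With the strategy $\Lambda$ induced by
$\Sigma$, it is a pure extender pair. In addition:
\begin{enumerate}[{\rm(C1)}]
\item If $\cQ\lhd\cK$ projects to a cardinal $\lambda$ of $\cK$, then $\cQ$ is
a level of $\bC$, $\Lambda_\cQ$ is the strategy induced at that level, and no
later level projects below $\lambda$.
\item Suppose that $\cR$ is the $\liminf$ of $\bC$ at a limit stage, and that
$(\cR,E)$ is a premouse. Suppose that $E$ is the restriction to $\cR$ and
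$\lambda(E)$ of some $E^*\in\cF$ whose length exceeds $\lambda(E)$ and the
lengths of all earlier certificates. Then the level at that stage is $(\cR,E)$.
\item If $\cQ'\lhd\cK$, $k:\cQ\to\cQ'$ is fully elementary, and
$\cp(k)=\rho_\omega(\cQ)<\rho_\omega(\cQ')$ is a limit cardinal of $\cQ'$, then
$\cQ\lhd\cQ'$.\footnote{This is a case of condensation; see
\cite[Theorem 4.10.10]{SteelCom} and \cite{ST}.}
\end{enumerate}
\end{theorem}

By (C1) and (B3), $\Lambda$ is \emph{local}. That is, for each $\beta<\delta$
the pair $(\cK|\beta,\Lambda_{\cK|\beta})$ is defined over $\fA$ from the
restriction of $(a_\delta,\bC,\cK)$ to some $V_\eta$ with $\eta<\delta$. Any
background with the same restriction gives the same pair. If
$a_\kappa\prec a_\delta$, then $\cK|\kappa$ is the output of the construction
of $a_\kappa$, and for $\beta<\kappa$ we can take $\eta<\kappa$.

\begin{theorem}[Universality; Steel]\label{universality}
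Assume that no mouse has a superstrong cardinal. Let $k$ be generic over a
background $M$ for a poset in $V_\delta$. If $z\in M[k]$ and $B_z$ codes a pure
extender pair $(\cQ,\Phi)$, then $\Phi$ is projective in $\Lambda_{\cK|\beta}$
for some $\beta<\delta$.
\end{theorem}

This is the universality of \cite[Sections 8.1 and 8.4]{SteelCom}, applied to
the construction done inside $\cK$ with critical points above the poset. The
certificates of that construction are restrictions of extenders of $M$, and
these extend to $M[k]$.\footnote{Steel runs this two-layer argument, with a hod
pair construction as the outer layer, to derive $\HPC$ from $\LEC$. We quote it
with a pure outer layer, which is the form invoked in
\cite[Subclaim 6.6]{GG}, and we do not reprove it. It needs $\cK$ to inherit
the Woodin cardinal. For pure extender constructions this comes from
\cite[\S11]{FSIT}, \cite{Fuchs} and \cite{ESC}; see the discussion in
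\cite[Remark 3.14]{GG}.}

\subsection{Skolem hulls}

The lemmas in the rest of this section hold for every background.

\begin{lemma}\label{hulls}
In $W$ there are a club $C\subseteq\delta$ and a function $F:\delta\to\delta$
such that for every $\eta\in C$,
\begin{enumerate}
\item $a_\eta\prec a_\delta$,
\item every subset of $V_\eta$ in $L(Z,a_\eta)$ belongs to $M$, and
$\cF\cap V_\eta$ witnesses that $\eta$ is Woodin in $L(Z,a_\eta)$, and
\item every $f:\eta\to\eta$ in $L(Z,a_\eta)$ satisfies $f(\zeta)\le F(\zeta)$
for all sufficiently large $\zeta<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $W$, take a continuous chain $(X_\zeta:\zeta<\delta)$ of elementary
submodels of a long rank initial segment, each of size $<\delta$, with
$T,a_\delta\in X_0$ and $V_\zeta\subseteq X_\zeta$. Let $C$ be the club of
limit $\eta$ such that $X_\eta\cap V_\delta=V_\eta$, and put
\[
F(\zeta)=\sup\{f(\zeta): f\in X_\zeta,\ f:\delta\to\delta\}.
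\]
Fix $\eta\in C$. Clause 1 is clear. Let $\bar W\in V_\delta$ be the transitive
collapse of $X_\eta$, and let $\bar T$ be the collapse of $T$. We claim that
every $Y\subseteq V_\eta$ in $L(Z,a_\eta)$ belongs to $\bar W$.

Since $u$ is total, absoluteness shows that $\Coll(\omega,\delta)$ forces over
$W$ that $\forall x\exists y\,(x,y)\in p[T]$. Let
$k\subseteq\Coll(\omega,\eta)$ be generic over $\bar W$. By elementarity
$\bar W[k]$ satisfies the same statement about $\bar T$. As
$p[\bar T]\subseteq p[T]$, the model $\bar W[k]$ is closed under $u$. It
contains a real $x$ coding $a_\eta$, and relative to $x$ the set $Y$ is coded
by a real of $L[Z,x]$. Hence $Y\in\bar W[k]$. Applying this to two mutually
generic filters gives $Y\in\bar W$.

Clause 2 follows, because $\eta$ is Woodin in $\bar W$ via $\cF\cap V_\eta$.
For clause 3, the claim gives $f=f^*\rest\eta$ for some $f^*:\delta\to\delta$
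in $X_\eta$. Then $f^*\in X_\zeta$ for all large $\zeta<\eta$, and
$f(\zeta)\le F(\zeta)$ for these $\zeta$.
\end{proof}

\begin{lemma}\label{absorb}
Let $\kappa<\delta$ and $\xi<\gamma$. There are a countable iterate $M'$ of
$M$, with all critical points above $\kappa$, and an $\eta\in(\kappa,\delta')$
such that every extension of $M'$ by $\Coll(\omega,\eta)$ contains a real $y$
with $\varphi(y)=\xi$.
\end{lemma}

\begin{proof}
Choose $x$ with $\varphi(x)=\xi$. Woodin's genericity iteration
\cite[Section 7.2]{OIMT} gives $M'$ such that $x$ satisfies all extender
algebra axioms induced by members of $\cF'$ with critical point above $\kappa$.
Take $\eta>\kappa$ in the club that Lemma \ref{hulls} gives for $M'$. As $\eta$
is Woodin in $L(Z,a'_\eta)$, the real $x$ is generic over this model for a
poset of size $\eta$. So by Lemma \ref{Z}(3) and homogeneity,
$\Coll(\omega,\eta)$ forces over $L(Z,a'_\eta)$ that some real has
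$\varphi$-value $\xi$. By Lemma \ref{hulls}(2), the dense sets of
$L(Z,a'_\eta)$ and a name for such a real belong to $M'$.
\end{proof}

\subsection{The strategy in generic extensions}

\begin{definition}
An ordinal $\kappa<\delta$ is \textbf{reflecting} if $a_\kappa\prec a_\delta$
and for each $\beta<\delta$ there is $E\in\cF$, with critical point $\kappa$
and length $>\beta$, such that $i_E(\bC,\cK)$ agrees with $(\bC,\cK)$ on
$V_\beta$.
\end{definition}

Suppose that $\kappa$ is reflecting and $h\subseteq\Coll(\omega,{<}\kappa)$ is
generic over $M$. Then $HC^{M[h]}=V_\kappa[h]$. Let $\Lambda^h$ be the set of
stacks in $V_\kappa[h]$, on proper initial segments of $\cK|\kappa$, that are
according to $\Lambda$.

\begin{lemma}\label{local}
$\Lambda^h$ is definable in $L(a_\kappa)[h]$ from $a_\kappa$ and $h$, uniformly
in the background.
\end{lemma}

\begin{proof}
The lifting of such stacks to $M$ is defined from $a_\kappa$. So it suffices to
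identify $\Sigma(\cU)$ when $\cU\in V_\kappa[h]$ is according to $\Sigma$. By
(B2) and (B3), $\Sigma(\cU)\in V_\kappa[h]$.

Any other cofinal branch $c\in V_\kappa[h]$ is illfounded on $M$. Choose
$\eta<\kappa$ such that $\cU$ and $c$ are countable in $M[h\rest\eta]$. In $M$,
collapse a hull of a long rank initial segment that includes $V_{\eta+\omega}$
and has size $<\kappa$. This gives a model in $V_\kappa$ on which $c$ is
illfounded, so $c$ is illfounded on $V_\kappa$. Thus $\Sigma(\cU)$ is the only
cofinal branch in $V_\kappa[h]$ that is wellfounded on $V_\kappa$.
\end{proof}

\begin{lemma}\label{extension}
In $V[g]$, the stacks of length $<\omega_2$ all of whose countable hulls are
according to $\Sigma$ are the plays of an iteration strategy extending
$\Sigma$.
\end{lemma}

\begin{proof}
By (B1), hulls of stacks according to $\Sigma$ are according to $\Sigma$. Also,
illfoundedness reflects to a countable hull. So let $\cT$ be a stack as in the
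statement whose last tree has limit length. It suffices to find $b$ such that
cofinally many countable hulls of $\cT^\frown b$ are according to $\Sigma$.
Such a $b$ is unique, since any two of them agree in all large hulls.

Code $\cT$ as a structure on $\omega_1$, and let $\tau$ be a name for it. We
work below a condition forcing that $\tau$ is as described. For almost every
countable $\sigma\subseteq HC$, in the sense of the normal fine measure,
$\sigma$ is elementary in $HC$ expanded by the forcing relation for $\tau$. For
comeager many filters $G$ on $\sigma\cap\Coll(\omega_1,\bR)$, the condition
$\bigcup G$ then decides the restriction of $\tau$ to $\sigma\cap\omega_1$ and
forces it to be a hull. Let $b_G$ be the branch that $\Sigma$ chooses for this
hull, and put
\[
\dot b_\sigma=\{(\nu,p)\in\sigma:\nu\in b_G\text{ for comeager many }G\ni p\}.
\]
By the Baire property, $\dot b_\sigma$ evaluates to $b_G$ for comeager many
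$G$. By normality there is a name $\dot b$ with $\dot b\cap\sigma=\dot b_\sigma$
for almost every $\sigma$. So for almost every $\sigma$ and comeager many $G$,
$\bigcup G$ forces that $\sigma\cap\omega_1$ gives a hull of
$\tau^\frown\dot b$ according to $\Sigma$. We may ask that $\sigma$ include any
given countable set and that $G$ contain any given condition. By density,
$b=\dot b_g$ works.
\end{proof}

\section{Production of generic generators}

\begin{theorem}\label{production}
Let $\kappa$ be reflecting in a background $M$, and let
$h\subseteq\Coll(\omega,{<}\kappa)$ be generic over $M$. In $V[g]$ there is an
iteration map $j:M\to N$, with $\cp(j)=\kappa$ and $j(\kappa)=\omega_1$, which
extends to $j:M[h]\to N[h^*]$ and has the following properties.
\begin{enumerate}
\item $\cP=j(\cK|\kappa)$, with its induced strategy $\Psi$, is a generic
generator for $\Delta$.
\item $\fB=HC^{N[h^*]}$ is an elementary substructure of $\fA$, and
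$\varphi[\bR\cap\fB]=\gamma$.
\item Each $\Psi_{\cP|\beta}\rest HC$, for $\beta<\omega_1$, is definable over
$\fA$ from a parameter in $\fB$, and $j(\Lambda^h)$ is the restriction of these
strategies to $\fB$.
\end{enumerate}
\end{theorem}

\begin{proof}
We build iterates $M_\alpha$ for $\alpha\le\omega_1$, with $\kappa_\alpha$ the
image of $\kappa$, together with increasing $M_\alpha$-generic filters
$h_\alpha\subseteq\Coll(\omega,{<}\kappa_\alpha)$. We start from $M$ and $h$.
All choices are made from $HC$, which $g$ wellorders.

Given $M_\alpha$, apply Lemma \ref{absorb} to $\kappa_\alpha$ and
$\xi=\varphi(g(\alpha))$, obtaining $M'$ and $\eta$. Suppose that the code of
some pure extender pair has Wadge rank $\xi$. By (B2) and relation (a), an
extension of $M'$ by $\Coll(\omega,\eta)$ contains a $z$ such that $B_z$ codes
a pair of this rank. By Theorem \ref{universality}, we can fix $\beta$ such
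that $B_z$ is projective in $\Lambda'_{\cK'|\beta}$. If there is no such pair,
let $\beta=\omega$.

The ordinal $\kappa_\alpha$ is reflecting in $M'$. Choose a witnessing extender
$E$ of length $>\eta+\omega$, long enough that $\Ult(M',E)$ has the same pair
$(\cK'|\beta,\Lambda'_{\cK'|\beta})$ below the image of $\kappa_\alpha$. This
is possible by locality. Put $M_{\alpha+1}=\Ult(M',E)$. The models $M_\alpha$
and $M_{\alpha+1}$ have the same subsets of $V_{\kappa_\alpha}$, so we can
extend $h_\alpha$ to a generic $h_{\alpha+1}$. By the choice of $\eta$, some
real of $M_{\alpha+1}[h_{\alpha+1}]$ has $\varphi$-value $\xi$.

At limit stages take direct limits and unions. The union of the filters is
generic by the chain condition. Put $N=M_{\omega_1}$, which is wellfounded by
Lemma \ref{extension}, and put $h^*=h_{\omega_1}$. The map from $M_\alpha$ to a
later model has critical point $\kappa_\alpha$, so it extends to
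$M_\alpha[h_\alpha]$, and the extension fixes $HC^{M_\alpha[h_\alpha]}$
pointwise. The $\kappa_\alpha$, for $\alpha<\omega_1$, form a club in
$\omega_1=j(\kappa)$.

Clause 2 holds because $\fB$ is the union of the elementary chain of the
structures $HC^{M_\alpha[h_\alpha]}$, and every $\xi<\gamma$ was treated at
some stage.

Let $\Psi$ be induced by the strategy of Lemma \ref{extension}. By locality,
and by reflection to countable hulls, $\Psi$ agrees with the induced strategy
$\Lambda_\alpha$ of $M_\alpha$ on countable stacks on $\cP|\beta$ whenever
$\beta<\kappa_\alpha$. Together with Lemma \ref{local}, this gives clause 3.

It remains to check Definition \ref{gg}. A failure of $(\cP,\Psi)$ to be a pure
extender pair would collapse, in a countable hull, to a failure for some
$(\cK_\alpha|\kappa_\alpha,\Lambda_\alpha)$. Each $\kappa_\alpha$ is
inaccessible in $\cP$. A bounded subset of $\omega_1$ in $L[\cP]$ lies in
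$j(\cK)$, and hence in $\cP$. So $L[\cP]$ is the result of continuing the
construction of $\cP$ in $N$ without further extenders, and $\Psi$ acts on it.
Each $\Psi_{\cP|\beta}\rest HC$ is the strategy of a pair in $V$, so its code
is in $\Delta$, and it determines $\Psi_{\cP|\beta}$ by hull condensation.

Finally, each set in $\Delta$ is projective in the code of a pair. That code
has some Wadge rank $\xi<\gamma$. At a stage where $\xi$ was treated, we made a
set of the same rank projective in some $\Psi_{\cP|\beta}\rest HC$. This gives
the last clause of Definition \ref{gg}.
\end{proof}

\section{Bounding the powerset operation}

\begin{theorem}\label{powerset}
If $\kappa$ is reflecting, then $\wp(\kappa)\cap\cK\subseteq L(Z,a_\kappa)$.
\end{theorem}

\begin{proof}
Fix $X\in\wp(\kappa)\cap\cK$. Choose $h\subseteq\Coll(\omega,{<}\kappa)$
generic over both $M$ and $L(Z,a_\kappa,X)$. Let $j$, $(\cP,\Psi)$ and $\fB$ be
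as in Theorem \ref{production}, and let $\pi:\cP\to\cM_\infty(\cP,\Psi)$ be the
direct limit embedding. We define two functions in $M[h]$.
\begin{itemize}
\item $e$ is the rank function of the prewellordering $\varphi(x)\le\varphi(y)$
on $\bR\cap M[h]$.
\item $m$ is the restriction to $\kappa$ of the map from $\cK|\kappa$ into the
direct limit of its nondropping iterates by stacks in $\Lambda^h$.
\end{itemize}
By Lemmas \ref{Z}(3) and \ref{local}, both also belong to $L(Z,a_\kappa)[h]$.

\begin{claim}
$j(e)=\varphi\rest(\bR\cap\fB)$ and $j(m)=\pi\rest\omega_1$.
\end{claim}

\begin{proof}
The first equation holds because $\varphi[\bR\cap\fB]=\gamma$.

For the second, let $D$ be the set of pairs $(\cT,\xi)$ such that $\cT$ is a
countable nondropping stack on $\cP$ according to $\Psi$ and $\xi$ is an
ordinal of its last model. Order these pairs by their images in
$\cM_\infty(\cP,\Psi)$. For $\beta$ inaccessible in $\cP$, let $D_\beta$ consist
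of the pairs for which $\cT$ is based on $\cP|\beta$ and $\xi$ is below the
image of $\beta$. Then $D$ is the increasing union of the $D_\beta$.

To compare two members of $D_\beta$, iterate the two images of $\cP|\beta$ to a
common model. The same iterations give a common iterate of $\cP$, namely its
ultrapower by the extender of the common map on $\cP|\beta$. Thus the order
$\le_\beta$ on $D_\beta$ is definable over $(HC,\in,\Psi_{\cP|\beta})$. By
Theorem \ref{production}(2) and (3), $N[h^*]$ computes the order on $D\cap\fB$
correctly. It is therefore enough to show that each member $d$ of each
$D_\beta$ is equivalent to a member of $\fB$.

The code of $\le_\beta$ is in $\Delta$, so it is some $B_z$. By elementarity we
may take $z\in\fB$. The rank of $d$ in $\le_\beta$ is below $\gamma$, so it
equals $\varphi(x)$ for some $x\in\fB$. By elementarity and relation (b), some
$y\in\fB$ has this rank in $B_z$. This $y$ codes a pair equivalent to $d$.
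\end{proof}

By Lemma \ref{Z}(2) and the claim, $\rge(j(m))\subseteq\gamma=\rge(j(e))$.
Hence $\rge(m)\subseteq\rge(e)$. Given $\xi<\kappa$, take any real $x\in M[h]$
with $m(\xi)=e(x)$. The map $j$ fixes both $\xi$ and $x$, so applying it to
this equation gives
\[
\pi(\xi)=\varphi(x).
\]
This defines $\pi\rest\kappa$ in $L(Z,a_\kappa)[h]$.

Now $X=j(X)\cap\kappa$ is a bounded subset of $\omega_1$ in $j(\cK)$, so
$X\in\cP$. By Lemma \ref{Z}(2), $\pi(X)\in L[Z]$. Therefore
\[
X=\{\xi<\kappa:\pi(\xi)\in\pi(X)\}\in L(Z,a_\kappa)[h].
\]
Since $h$ is generic over $L(Z,a_\kappa,X)$, it follows that
$X\in L(Z,a_\kappa)$.
\end{proof}

\section{A superstrong cardinal}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a background $M$, and let $C$ and $F$ be as in Lemma \ref{hulls}. As
$\delta$ is Woodin in $W$, there is $\kappa\in C$ that is ${<}\delta$-strong
for the predicate $(\bC,\cK,F)$, via extenders in $\cF$. In particular $\kappa$
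is reflecting. Choose $\beta\in C$ above $\kappa$ and $F(\kappa)$. Then choose
$E^*\in\cF$ with critical point $\kappa$ and length $>\beta$ such that
$i=i_{E^*}$ satisfies
\[
i(\cK)|\beta=\cK|\beta\qquad\text{and}\qquad i(F\rest\kappa)(\kappa)=F(\kappa).
\]
By Theorem \ref{powerset} and Lemma \ref{hulls}(3), each $f:\kappa\to\kappa$ in
$\cK$ is eventually bounded by $F$. Hence
\[
\lambda=_{def}\sup\{i(f)(\kappa):f\in\cK,\ f:\kappa\to\kappa\}\le F(\kappa)<\beta.
\]
The ordinal $\lambda$ is closed under each such $i(f)$. Indeed, if
$\alpha<i(f_0)(\kappa)$, then $i(f)(\alpha)\le i(f_1)(\kappa)<\lambda$, where
$f_1(\zeta)=\sup f[f_0(\zeta)]$. No smaller ordinal above $\kappa$ has this
closure property.

Let $E$ be the $(\kappa,\lambda)$-extender over $\cK$ derived from $i$, and let
$k:\Ult(\cK,E)\to i(\cK)$ be the factor map. By closure,
$\cp(k)=\lambda=i_E(\kappa)$. So $\lambda$ is a limit cardinal of $i(\cK)$, and
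hence of $\cK$. By the minimality of $\lambda$, no proper initial segment of
$E$ is whole, so the initial segment condition for $E$ is vacuous.

Let $\cR$ be the passive initial segment of $\Ult(\cK,E)$ whose height is the
successor of $\lambda$ in that model. If $\cQ\lhd\cR$ projects to $\lambda$,
then (C3), applied to $k\rest\cQ$ in $\Ult(M,E^*)$, gives $\cQ\lhd i(\cK)$. As
$\cQ\in V_\beta$, we get $\cQ\lhd\cK$. These $\cQ$ are cofinal in $\cR$. By
(C1) they are levels of $\bC$, and $\cR$ is the $\liminf$ of $\bC$ at the
supremum of their stages. Since $a_\beta\prec a_\delta$, all certificates used
before this stage lie in $V_\beta$. As $(\cR,E)$ is a premouse, (C2) shows that
it is the level at this stage.

Every element of $\cR$ has the form $i_E(f)(a)$ with $a\in[\lambda]^{<\omega}$,
so $(\cR,E)$ is the $\Sigma_1$ hull of $\lambda$. By (C1), neither this level
nor any later one projects below $\lambda$. So $(\cR,E)$ is its own core and is
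an initial segment of every later level. Thus $E$ is on the sequence of $\cK$.
It is total on $\cK$, and $i_E(\kappa)=\lambda$ is a cardinal of $\cK$ with
$\cK|\lambda\subseteq\Ult(\cK,E)$. Hence $\kappa$ is superstrong in $\cK$.

The premouse $\cK$ is countable and $\omega_1$-iterable, so by $\AD$ it is
$\omega_1+1$-iterable. This contradicts our standing assumption.
\end{proof}

\section{Concluding remarks}

We used $\DLIH$ only to find one set of ordinals $Z\in V$ such that $L[Z]$
contains all the direct limits. So in Theorem \ref{main} it can be replaced by
the hypothesis that $\cM_\infty(\cP,\Psi)\subseteq\mathrm{HOD}^V$ for every
generic generator $(\cP,\Psi)$. In that case $\BDL$ lets us take $Z$ to code
$U$ and $V_{\gamma}^{\mathrm{HOD}}$. We do not know whether $\BDL$ alone
suffices.

Theorem \ref{main} concerns pure extender generators, as does
\cite[Theorem 6.3]{GG}, and it yields $\HPC$ through Steel's implication from
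$\LEC$. We make no claim about the variant in which the two principles are
assumed for hod pair generators instead. That variant would need Theorem
\ref{universality} for hod pair constructions, where the inheritance of the
Woodin cardinal is listed as unknown in \cite[Remark 3.14]{GG}.

\end{document}
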